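# Stable Length of the Four-Fermion Interaction Model on $\mathcal M^{D-1}\otimes S^1$ beyond the Leading Order

Claude

*Autonomous unpublished manuscript*

## Abstract

The Casimir force in a four-fermion interaction model on $\mathcal M^{D-1}\otimes S^1$ depends on the length $L$ of the circle and on the phase $e^{i\pi\delta}$ in the fermion boundary condition. We prove that at the leading order of the $1/N$ expansion this force never stabilizes $L$, and we show that the conclusion changes beyond that order. For $2<D<4$ we derive the renormalized vacuum energy at the next-to-leading order, in both the symmetric and the broken phase. At strong coupling and large $N$ it has a stable length $L\simeq(\ln N)/m_0$ for every fixed $\delta<1/2$, where $m_0$ is the dynamical mass. The repulsive domain, unbounded at the leading order, closes at a phase which we determine. For $D=2$ we find a stable length for every $N\ge2$. We also obtain the sign-flip phase at large $L$, which differs from its leading-order value for $N=2,3,4$.

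## 1 Introduction

The vacuum energy of a quantum field depends on the size of a compact direction. The resulting Casimir force decides whether that direction shrinks, grows, or settles at a finite length. For interacting fermions this question is tied to chiral symmetry breaking, because the dynamically generated mass also depends on the size.

The usual settings for the question are the Nambu–Jona-Lasinio (NJL) model [1] and the Gross–Neveu (GN) model [2] with $N$ flavors. Their large-$N$ phase structure on a circle has been studied for periodic, anti-periodic and $\mathrm U(1)$-valued boundary conditions [3, 4]. An interaction-induced sign flip of the Casimir force on an interval was found in [5].

Inagaki, Matsuo and Shimoji [6] treated $\mathcal M^{D-1}\otimes S^1$ for $2\le D<4$ with an arbitrary phase $e^{i\pi\delta}$, at the leading order of the $1/N$ expansion. Their numerical sign-flip line starts at a value $\delta_D$ and, at strong coupling, runs to $L=\infty$ as $\delta\to1/2$. They found no stable length. In [7] they used the pressure in place of the derivative of the energy density. At zero chemical potential this gave a stable size only for $Lm_0<1$, in a narrow range of $\delta$. Both works stop at the leading order.

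Corrections in $1/N$ are known for the thermal GN model in $D=2$ [8]. They have also been computed numerically for the GN and NJL models in $D=3$ at the critical coupling, including a chemical potential [9]. To our knowledge, their effect on the sign-flip line and on the stability of $L$ has not been determined.

In this paper we obtain the $1/N$ correction for all $2<D<4$, all $\delta$ and both coupling regimes, Eq. (13). From it we derive a stable length for every fixed $\delta<1/2$ at strong coupling, Eq. (22), and the end point of the repulsive domain, Eq. (23). In $D=2$ we work directly at finite $N$.

Two ideas behind the result for $D>2$ are known. Goldstone bosons dominate finite size effects at large $L$ [10], and massless bosons competing with massive fermions can stabilize a radius [11]. Here both kinds of particle arise from one interaction, and we derive the balance between them, with error bounds, from the fluctuation determinant.

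Section 2 fixes the model. In Sec. 3 we calculate and renormalize the $1/N$ correction. The Casimir force is analyzed in Sec. 4, and Sec. 5 gives the conclusions and the limits of the analysis. The estimates are proved in the Appendix.

## 2 The basic model: Four-fermion interaction model on $\mathcal M^D$

With flavor sums understood, the action is
$$
S=\int d^Dx\left[\bar\psi i\gamma^\mu\partial_\mu\psi+\frac{\lambda}{2N}\left((\bar\psi\psi)^2+(\bar\psi i\gamma^5\psi)^2\right)\right].\tag{1}
$$
We write $n=\operatorname{tr}I$. For $2<D<4$ the matrix $\gamma^5$ anticommutes with every $\gamma^\mu$, and $\operatorname{tr}\gamma^5\gamma^\mu\gamma^\nu=0$. In $D=3$ this means four-component spinors. In $D=2$ we follow [6] and drop the pseudoscalar term, which leaves the GN model.

After introducing auxiliary fields and integrating out the fermions, the Euclidean weight is $e^{-NS_{\rm eff}}$, with
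$$
S_{\rm eff}=\int d^Dx\,\frac{\sigma^2+\pi^2}{2\lambda}-\operatorname{Tr}\ln(\gamma_\mu\partial_\mu+\sigma+i\gamma^5\pi).\tag{2}
$$
For constant $\sigma\ge0$ and $\pi=0$, dimensional regularization gives the potential per flavor,
$$
V_0(\sigma)=\frac{\sigma^2}{2\lambda}-\frac nD\sigma^2G_\infty(\sigma),\qquad 
G_\infty(\sigma)=\frac{\Gamma(1-D/2)}{(4\pi)^{D/2}}\sigma^{D-2}.\tag{3}
$$
In this scheme $1/\lambda$ measures the distance from the critical coupling. We denote the minimum of $V_0$ by $m_\infty$.

- In the strong coupling case, $1/\lambda=nG_\infty(m_0)<0$ and $m_\infty=m_0$.
- In the weak coupling case, $1/\lambda=-nG_\infty(m_1)>0$ and $m_\infty=0$.

The scales $m_0$ and $m_1$ are those of [6]. The model in $D=2$ is the limit of the strong coupling case.

## 3 Four-fermion interaction model on $\mathcal M^{D-1}\otimes S^1$

The fermion acquires a factor $e^{i\varphi}$ around the circle, where $\varphi=\pi\delta$ and $0\le\delta\le1$. The leading-order potential is $V=V_0+W$, with [6]
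$$
W(\sigma)=-\frac nL\int\frac{d^{D-1}K}{(2\pi)^{D-1}}\ln\left|1-e^{i\varphi-L\sqrt{K^2+\sigma^2}}\right|
=2n\sigma^D\sum_{j\ge1}\cos (j\varphi)\frac{\mathrm K_{D/2}(jL\sigma)}{(2\pi jL\sigma)^{D/2}}.\tag{4}
$$
Its derivative is $V'=\sigma(1/\lambda-nG_L(\sigma))$, where
$$
G_L=G_\infty+2\sum_{j\ge1}\cos(j\varphi)\,g_0(jL),\qquad 
g_k(\xi)=\int_0^\infty\frac{dt\;t^{-k}}{(4\pi t)^{D/2}}\,e^{-\xi^2/4t-t\sigma^2}.\tag{5}
$$
The function $G_L$ is the regularized sum-integral of $1/(k^2+\sigma^2)$ over the fermion momenta, so it decreases strictly with $\sigma$. Hence $V$ has a single minimum $m\ge0$, and
$$
r\equiv\frac1\lambda-nG_L(m)\ge0,\qquad r\,m=0.\tag{6}
$$
From now on $G_L$ and $g_k$ are evaluated at $\sigma=m$ unless an argument is shown.

As in [6], we use this homogeneous saddle point. The energy density, measured from its value on $\mathcal M^D$, has the expansion
$$
E=NE^{(0)}+E^{(1)}+O(1/N),\qquad E^{(0)}=V(m)-V_0(m_\infty).
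$$

**Fluctuations.** Let $2<D<4$. The auxiliary fields are periodic, so their momenta are $p=(K,p_D)$ with $p_D\in2\pi\mathbb Z/L$. We write
$$
\int_L=\frac1L\sum_{p_D}\int\frac{d^{D-1}K}{(2\pi)^{D-1}},\qquad \int_\infty=\int\frac{d^Dp}{(2\pi)^D}.
$$
We expand (2) to second order and use $-2k\cdot(k+p)=p^2-k^2-(k+p)^2$. The fields $\sigma$ and $\pi$ do not mix, and their inverse propagators are
$$
\Pi_\sigma=r+\frac n2(p^2+4m^2)B_L(p),\qquad \Pi_\pi=r+\frac n2p^2B_L(p).\tag{7}
$$
Here $B_L(p)>0$ is the sum-integral of $[(k^2+m^2)((k+p)^2+m^2)]^{-1}$ over the fermion momenta. The saddle point is therefore locally stable. The Gaussian integral gives $\frac12\int_L\ln(\Pi_\sigma\Pi_\pi)$, which must be renormalized.

The Appendix shows that for large $p$
$$
p^2B_L=b\,p^{D-2}\left(1+\frac{2(D-3)m^2}{p^2}\right)+2G_L\left(1-\frac{4m^2}{Dp^2}\right)+\frac{\tau}{p^2}\left(\frac1D-\frac{p_D^2}{p^2}\right)+O(p^{D-6}),\tag{8}
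$$
where
$$
b=\frac{\Gamma(2-D/2)\,\Gamma(D/2-1)^2}{(4\pi)^{D/2}\,\Gamma(D-2)},\qquad \tau=4\sum_{j\ge1}\cos(j\varphi)\,(jL)^2g_2(jL).
$$
By (6), $nm^2G_L=m^2/\lambda$ in both phases. With $A=nb\,p^{D-2}/2$ we obtain
$$
\begin{aligned}
\Pi_\sigma&=A+\frac1\lambda+\frac{m^2}{p^2}\left[2(D-1)A+\frac{4(D-1)}{D\lambda}\right]+\frac{n\tau}{2p^2}\left(\frac1D-\frac{p_D^2}{p^2}\right)+O(p^{D-6}),\\
\Pi_\pi&=A+\frac1\lambda+\frac{m^2}{p^2}\left[2(D-3)A-\frac{4}{D\lambda}\right]+\frac{n\tau}{2p^2}\left(\frac1D-\frac{p_D^2}{p^2}\right)+O(p^{D-6}).
\end{aligned}\tag{9}
$$
The same expansions hold on $\mathcal M^D$, with $m\to m_\infty$ and $\tau\to0$.

**Renormalization.** Let $\omega^2=p^2+m_\alpha^2$, with $\alpha=0$ at strong coupling and $\alpha=1$ at weak coupling. Define
$$
u(p)=4(D-2)\left[\frac1{\omega^2}-\frac{2(D-1)}{Dnb\lambda}\frac1{\omega^D}\right],\qquad 
v(p)=\frac2b\,\frac{p^2/D-p_D^2}{\omega^{D+2}},\tag{10}
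$$
$$
R(p)=\ln\frac{(\Pi_\sigma\Pi_\pi)_L}{(\Pi_\sigma\Pi_\pi)_\infty}-(m^2-m_\infty^2)\,u(p)-\tau\, v(p).\tag{11}
$$
Expanding the logarithm with (9) gives $R=O(p^{-4})+O(p^{2-2D})$. Both powers are integrable precisely when $2<D<4$. At $p=0$ the function $R$ has at most an integrable logarithmic singularity.

We regulate the boson loop by a smooth, rotation invariant factor $\chi(p/\Lambda)$ of compact support, equal to one near the origin. Then $\int_\infty\chi v=0$ by the angular average. The need to respect rotation invariance in such a direction dependent term is known from [12, 9].

For the functions that occur here, the limit
$$
\Delta[f]=\lim_{\Lambda\to\infty}\left(\int_L-\int_\infty\right)\chi f
$$
exists, as shown in the Appendix. After subtracting the energy on $\mathcal M^D$, the only divergence is therefore $\frac12(m^2-m_\infty^2)\int_\infty\chi u$. Since $\partial E^{(0)}/\partial(1/\lambda)=\frac12(m^2-m_\infty^2)$, it is removed by the counterterm
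$$
\frac1{\lambda_{\rm bare}}=\frac1\lambda-\frac1N\int_\infty\chi\,u,\tag{12}
$$
which depends on neither $L$ nor $\delta$. We arrive at the finite expression
$$
\boxed{\;E^{(1)}=\frac12\int_LR+\frac12\Delta\!\left[\ln(\Pi_\sigma\Pi_\pi)_\infty\right]+\frac{m^2-m_\infty^2}{2}\Delta[u]+\frac\tau2\Delta[v]\;}\tag{13}
$$
It holds for both coupling regimes and in both phases.

As a check, keep only the $\sigma$ line of (9) and set $D=3$, where $b=1/8$. The logarithmic part of the counterterm then multiplies $1/\lambda$ by $1+\frac{32}{3\pi^2nN}\ln(\Lambda/m_0)$. This gives $1/\nu=1-32/(3\pi^2nN)$, the known exponent of the GN model [13].

**Large length.** At strong coupling $\Pi_{\pi,\infty}$ contains a factor $p^2$, which contributes
$$
\frac12\Delta[\ln p^2]=\frac1L\int\frac{d^{D-1}K}{(2\pi)^{D-1}}\ln(1-e^{-L|K|})=-\frac{\kappa}{L^D},\qquad \kappa=\frac{\Gamma(D/2)\zeta(D)}{\pi^{D/2}}.\tag{14}
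$$
The Appendix shows that the rest of (13) is exponentially small. With $x=Lm_0$ and $c=\cos\varphi$, the results are
$$
\frac{E^{(0)}}{m_0^D}=\frac{W(m_0)}{m_0^D}+O\!\left((|c|e^{-x}+e^{-2x})^2\right),\qquad 
\frac{E^{(1)}}{m_0^D}=-\frac\kappa{x^D}+O(e^{-x/2}).\tag{15}
$$
The errors are uniform in $\delta$ and analytic in the half-strip $|\operatorname{Im}x|\le1$, $\operatorname{Re}x$ large. By Cauchy's estimate, their $x$-derivatives obey the same bounds.

## 4 Casimir effect

We treat the two definitions of the force together by setting
$$
F_s=-L^{-s}\frac{\partial(L^sE)}{\partial L},\qquad s=0,1.\tag{16}
$$
Then $F_0$ is the force of [6] and $LF_1$ is the pressure of [7]. A length is stable if the force changes there from repulsive (positive) to attractive as $L$ increases.

We denote by $\delta_D$ the zero of $\operatorname{Re}\mathrm{Li}_D(e^{i\pi\delta})$ in $[0,1]$. It is unique, because the $\varphi$-derivative is $-\operatorname{Im}\mathrm{Li}_{D-1}(e^{i\varphi})<0$ for $0<\varphi<\pi$.

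**The leading order.** Since $V$ is stationary in $\sigma$, we have
$$
F_0=-N\partial_LW=\frac{nN}{L^2}\int\frac{d^{D-1}K}{(2\pi)^{D-1}}\,f\!\left(L\sqrt{K^2+m^2}\right),\qquad 
f(z)=\sum_{j\ge1}\left(\frac1j+z\right)e^{-jz}\cos j\varphi .
$$
One integration by parts gives, with $\bar m=Lm$,
$$
F_0=\frac{nN\,I(\bar m)}{(4\pi)^{\frac{D-1}2}\Gamma(\frac{D+1}2)L^{D+1}},\qquad 
I(\bar m)=\int_{\bar m}^\infty dz\,(z^2-\bar m^2)^{\frac{D-1}2}h(z),\tag{17}
$$
$$
h(z)=-f'(z)=\frac{z\,(c\cosh z-1)}{2(\cosh z-c)^2}.
$$
In particular $I(0)=\Gamma(D+1)\operatorname{Re}\mathrm{Li}_D(e^{i\varphi})$.

For $\delta=0$ we have $h>0$. For $\delta\ge1/2$ we have $h<0$, so $\delta_D<1/2$. For $0<\delta<1/2$, $h$ changes sign once, from negative to positive, at $z_0=\operatorname{arccosh}(1/c)$. Then $I>0$ for $\bar m\ge z_0$, while for $\bar m<z_0$
$$
\frac{I(\bar m)}{(z_0^2-\bar m^2)^{\frac{D-1}2}}=\int_0^\infty dz\,h(z)\left[1+\frac{z^2-z_0^2}{z_0^2-\bar m^2}\right]_+^{\frac{D-1}2}.\tag{18}
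$$
Here $[\,\cdot\,]_+$ denotes the positive part. As $\bar m$ grows, the bracket increases where $h>0$ and decreases where $h<0$, so (18) is strictly increasing. This is the usual single-crossing argument of total positivity. It shows that $I$ has at most one zero, where it passes from negative to positive.

In the broken phase the gap equation reads $\mathcal G(\bar m)=L^{D-2}/(n\lambda)$, where $\mathcal G=L^{D-2}G_L$ is decreasing. For $D=2$ the right side becomes $-\ln(Lm_0)/2\pi$ after the pole is subtracted. At strong coupling $\bar m$ is thus nondecreasing in $L$, and $F_0$ can only change from attractive to repulsive.

At weak coupling the broken phase requires $\mathcal G(0)>0$. For $\delta>0$, $\mathcal G(0)$ is a positive multiple of $\operatorname{Re}\mathrm{Li}_{D-2}(e^{i\varphi})$, and hence of $\int_0^\infty z^{D-3}h\,dz$. Its positivity forces $\delta<1/2$ and
$$
I(0)>z_0^2\int_0^\infty z^{D-3}h\,dz>0.
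$$
So at weak coupling $F_0$ has the sign of $\delta_D-\delta$ at every $L$.

Therefore, *at the leading order $F_0$ has no stable length, for any $2\le D<4$, any $\delta$ and any coupling.* This proves the numerical observation of [6]. For $\delta<\delta_D$ the force is repulsive at all lengths.

**The next-to-leading order for $2<D<4$.** We now take the strong coupling case and the energy $NE^{(0)}+E^{(1)}$. We insert (15) into (16), and use the large-argument expansion of the Bessel functions in (4) together with $\cos2\varphi=2c^2-1$. This gives
$$
\frac{F_s}{m_0^{D+1}}=\frac{nN\,e^{-x}}{(2\pi)^{\frac{D-1}2}x^{\frac{D+1}2}}\,Q(x),\qquad Q=c-Y(x)+\rho(x),\tag{19}
$$
$$
Y(x)=2^{\frac{1-D}2}e^{-x}+\frac{e^x}{N_s\,x^{\frac{D+1}2}},\qquad 
N_s=\frac{nN}{(D-s)\,\kappa\,(2\pi)^{\frac{D-1}2}}.\tag{20}
$$
The term $c$ comes from fermions winding once around the circle. The two terms of $Y$ come from fermions winding twice and from the Goldstone mode. The remainder satisfies
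$$
|\rho|,\ |\rho''|\le C\,\frac{|c|+Y}{x},\tag{21}
$$
with $C$ independent of $N$ and $\delta$. Also $Y''=Y(1+O(1/x))$.

We choose $x_0$, independent of $N$ and $\delta$, such that for $x\ge x_0$ the right side of (21) is at most $(|c|+Y)/10$ and $Y''\ge Y/2$.

If $\delta\ge1/2$, then $c\le0$ and $Q<0$ for all $x\ge x_0$. If $\delta<1/2$, there are two regions.

- Where $Y\le c/2$, we have $Q\ge c/2-3c/20>0$. This set is an interval or is empty, because $Y$ is convex.
- Where $Y\ge c/2$, we have $Q''\le-Y/2+3Y/10<0$.

If the first set is empty, $Q$ is strictly concave on the whole range. Otherwise $Q$ is strictly concave on each remaining piece and positive at its inner end. In either case $Q\to-\infty$ as $x\to\infty$.

Thus *the lengths $x\ge x_0$ at which the force is repulsive form a single bounded interval, possibly empty.* When the interval is not empty, its upper end $x_*=L_*m_0$ is the only stable length with $x>x_0$.

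Fix $\delta<1/2$ and let $N$ be large. Since $Y(\frac12\ln N)\to0$, the interval is not empty and $x_*>\frac12\ln N$. The equation $Q(x_*)=0$ then gives
$$
x_*-\frac{D+1}2\ln x_*=\ln(cN_s)+O(1/\ln N).
$$
Solving it, we obtain the stable length
$$
\boxed{\;L_*m_0=\ln(N_s\cos\pi\delta)+\frac{D+1}2\ln\ln N+O\!\left(\frac{\ln\ln N}{\ln N}\right),\qquad 0\le\delta<\frac12.\;}\tag{22}
$$
For $D=3$, $N_s=nN/((3-s)\zeta(3))$. A finite change of the counterterm (12) shifts $m_0$ by a relative amount $O(1/N)$, which is absorbed in the error of (22).

Next we let $\delta$ approach $1/2$. The minimum of $Y$ lies at $x=(\frac12+o(1))\ln N$, where its two terms are asymptotically equal. Hence
$$
Y_{\min}=2^{3/2}N_s^{-1/2}(\ln N)^{-(D+1)/4}\,(1+o(1)).
$$
Fix $\eta>0$ and take $N$ large. If $c\ge(1+\eta)Y_{\min}$, then $Q>0$ at the minimum of $Y$. If $c\le(1-\eta)Y_{\min}$, then $c\to0$, so $Q<0$ on any fixed bounded range of $x\ge x_0$. Beyond a sufficiently large such range, (21) gives $Q<0$ as well. The repulsive domain therefore closes at
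$$
\boxed{\;\frac12-\delta_{\max}=\frac{2^{3/2}}{\pi\sqrt{N_s}\,(\ln N)^{(D+1)/4}}\,(1+o(1)).\;}\tag{23}
$$
The distance from the leading-order value $1/2$ is much larger than $1/N$.

For fixed $\delta<\delta_D$ we can also compare $L_*$ with all shorter lengths. By (17), $I(\bar m)$ has a positive lower bound for $x\le2x_0$, and $I>0$ for larger $x$. Integrating the force gives $E^{(0)}\ge C_1L^{-D}$ for $x\le x_0$, with $C_1>0$. The Appendix shows that $|E^{(1)}|\le C_2L^{-D}$ in the same range. So for large $N$ the energy is positive for all $x\le x_0$.

Enlarging $x_0$ if necessary, we also have $Q(x_0)>0$ for large $N$. Then $L^sE$ decreases from $x_0$ to $x_*$, and increases to zero afterwards. Hence, *for $\delta<\delta_D$ and large $N$, $L_*$ is the global minimum of $L^s(NE^{(0)}+E^{(1)})$ over all $L>0$.*

**Two dimensions at finite $N$.** The GN model has no Goldstone mode, and a different mechanism operates. Let $N\ge2$, $n=2$ and $g=\lambda/N$, and let $M$ be the kink mass. The model is asymptotically free [2], with
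$$
g(1/L)=\frac{\pi}{(N-1)\ell}+O\!\left(\frac{\ln\ell}{\ell^2}\right),\qquad \ell=\ln\frac1{ML}.
$$
For $\delta>0$ there is no fermion zero mode, so perturbation theory in $g(1/L)$ applies at small $L$.

The free energy density at $g=0$ follows from (4) and equals $\frac{\pi N}{6L^2}[3(1-\delta)^2-1]$. At first order the direct term vanishes. The exchange term is $\frac12gN\operatorname{tr}S(0)^2$, where the propagator at coincident points is $S(0)=-i\gamma_2J$, with
$$
J=\frac1{2L}\sum_{k_2}\operatorname{sgn}k_2=\frac{\zeta(0,\frac\delta2)-\zeta(0,1-\frac\delta2)}{2L}=\frac{1-\delta}{2L}.
$$
The exchange term is therefore $-gNJ^2$. Since $L\partial_Lg=O(g^2)$, we find
$$
F_s=(2-s)\frac{\pi N}{6L^3}\left[3(1-\delta)^2\left(1-\frac g{2\pi}\right)-1+O(g^2)\right].\tag{24}
$$
The factor $1-g/2\pi$ agrees with the first correction to the finite-density energy in [14], continued to imaginary chemical potential.

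At the leading order in $1/N$ the sign flips on the vertical line $\delta=\delta_2=1-1/\sqrt3$. Equation (24) bends this line into
$$
\delta_{\rm flip}(L)=\delta_2-\frac1{4\sqrt3\,(N-1)\,\ell}+O\!\left(\frac{\ln\ell}{\ell^2}\right).\tag{25}
$$
The coupling grows with $L$. For $\delta$ slightly below $\delta_2$, the force therefore changes from repulsive to attractive. Thus *for every $N\ge2$ there is a stable length*, given by
$$
\ln\frac1{ML_*}=\frac{1+o(1)}{4\sqrt3\,(N-1)(\delta_2-\delta)}\qquad(\delta\uparrow\delta_2).\tag{26}
$$

For large $L$ we use the exact spectrum [15, 16]. It contains $2^N$ kinks of mass $M$, in the two spinor representations of $\mathrm{SO}(2N)$. It also contains multiplets of mass $2M\sin\frac{\pi j}{2N-2}$, with $j=1,\dots,N-2$. The multiplet $j=1$ consists of the $2N$ elementary fermions and anti-fermions.

Exchanging space and time turns the partition function into $\operatorname{Tr}e^{-LH+i\pi(1-\delta)q}$, where $q$ is the fermion number. Let $m_{\min}$ be the mass of the lightest particles, and let $X$ be the trace of $e^{i\pi(1-\delta)q}$ over their internal states. When $X\ne0$, the dilute gas of these particles gives the standard twisted finite size formula [17],
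$$
E\sim-\frac{m_{\min}}{\pi L}\,X\,\mathrm K_1(m_{\min}L)\qquad(L\to\infty).\tag{27}
$$
The fermions have charges $\pm1$. The kink states are generated by $N$ zero modes, each contributing $\pm\frac12$. Hence
$$
X_{\rm fermion}=-2N\cos\pi\delta,\qquad X_{\rm kink}=\left(2\sin\frac{\pi\delta}2\right)^N.
$$
Kinks occur in even numbers in the long direction. This replaces an exponential by a hyperbolic cosine in the partition function and does not change (27).

The force at large $L$ is attractive when $X>0$. The kinks are lightest for $N=2,3$, and the fermions are lightest for $N\ge5$. For $N=4$ they are degenerate, and $X=-8c+4(1-c)^2$ vanishes at $c=2-\sqrt3$. Table 1 gives the result.

| $N$ | lightest particles | attractive at large $L$ for |
|---|---|---|
| $2,3$ | kinks | all $0<\delta\le1$ |
| $4$ | kinks and fermions | $\delta>\frac1\pi\arccos(2-\sqrt3)\simeq0.4137$ |
| $\ge5$ | fermions | $\delta>1/2$ |

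*Table 1: Sign of the Casimir force at large $L$ in two dimensions.*

By (24), the force is repulsive at small $L$ for all $0<\delta<\delta_2\simeq0.42265$. If it is also attractive at large $L$, the energy has a minimum in between. A stable length therefore exists on the whole interval $0<\delta<\delta_2$ for $N=2,3$, and on $\frac1\pi\arccos(2-\sqrt3)<\delta<\delta_2$ for $N=4$.

## 5 Conclusions

We have extended the Casimir analysis of the four-fermion interaction model on $\mathcal M^{D-1}\otimes S^1$ beyond the leading order. At that order the force of [6] has no stable length, as we proved for all dimensions and couplings considered there.

For $2<D<4$, the renormalized correction (13) changes the sign-flip diagram at strong coupling. The repulsive domain is bounded by the stable branch (22) and ends at (23). For $\delta<\delta_D$ the stable branch is the global minimum. These results hold for both the force and the pressure, and the branch differs from the short-distance one found in [7]. For $D=2$ a stable length exists at every $N\ge2$, and kinks change the large-$L$ sign-flip condition for $N\le4$.

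For $2<D<4$ our statements concern the expansion about the homogeneous saddle point, truncated after $E^{(1)}$. We have not bounded higher orders. The first two orders compete at $L_*$ because $E^{(0)}$ is exponentially small there, and Goldstone interactions do not alter the coefficient of $L^{-D}$ [10]. We therefore expect (22) and (23) to persist at higher orders, but we do not claim this as proved.

For $D\le3$, phase fluctuations remove true long-range order at finite $L$, although (13) remains infrared finite. There, "broken phase" refers to the saddle point. We have not studied the correction to the critical line, or the corrected sign-flip line at weak coupling. The results for $D=2$ rest on renormalization group improved perturbation theory and the accepted exact spectrum.

## Appendix: Estimates for the fluctuation determinant

**Expansion of the bubble.** We apply Poisson summation to the fermion momentum and introduce a Feynman parameter $a$. Since $Lp_D\in2\pi\mathbb Z$, the range of $a$ can be folded by $a\to1-a$. This gives
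$$
B_L(p)-B_\infty(p;m)=4\sum_{j\ge1}\cos(j\varphi)\int_0^{1/2}da\,\cos(jLp_Da)\,H\!\left(jL;m^2+a(1-a)p^2\right),\tag{A1}
$$
$$
H(\xi;\mu^2)=\int_0^\infty\frac{t\,dt}{(4\pi t)^{D/2}}e^{-\xi^2/4t-t\mu^2},\qquad 
B_\infty(p;m)=\frac{\Gamma(2-\frac D2)}{(4\pi)^{D/2}}\int_0^1da\,[m^2+a(1-a)p^2]^{\frac D2-2}.
$$
The last integral equals $m^{D-4}\,{}_2F_1(2-\frac D2,1;\frac32;-p^2/4m^2)$. The inversion formula for ${}_2F_1$ yields
$$
p^2B_\infty=b\,p^{D-2}\left(1+\frac{4m^2}{p^2}\right)^{\frac{D-3}2}+2G_\infty(m)\;{}_2F_1\!\left(1,\tfrac12;\tfrac D2;-\frac{4m^2}{p^2}\right).\tag{A2}
$$

In one term of (A1), set $\xi=jL$, $\beta=\xi p_D$, $y=a(1-a)$ and $w=yp^2$. Multiplied by $p^2$, the $a$-integral becomes $\int_0^\infty dw\,\Phi(y)H(\xi;m^2+w)$. Here $\Phi=(1-4y)^{-1/2}\cos\beta a$ for $y<1/4$, and $\Phi=0$ otherwise. For $y\le1/8$, Taylor's theorem gives
$$
\left|\Phi-1-2y+\tfrac12\beta^2y^2\right|\le C(y^2+\beta^2y^3+\beta^4y^4).
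$$
For $y>1/8$ the subtracted polynomial obeys the same bound. Since $H$ is decreasing in $w$, the contribution of $\Phi$ itself from $y>1/8$ is at most
$$
Cp^2H(\xi;m^2+p^2/8)\le C'\int_0^\infty dw\,y^2H .
$$
Now $\int_0^\infty w^kH\,dw=k!\,g_k$ and $|\beta|\le\xi p$. The integral therefore equals
$$
g_0+\frac1{p^2}\left(2g_1-\xi^2g_2\frac{p_D^2}{p^2}\right)+O\!\left(\frac{g_2+\xi^2g_3+\xi^4g_4}{p^4}\right).\tag{A3}
$$
The numerator of the error is $O(\xi^{-D-2})$ uniformly in $m\ge0$, so it is summable over $j$. Integration by parts in $t$ gives $2Dg_1=\xi^2g_2-4m^2g_0$. Summing (A3) and adding the expansion of (A2) proves (8). At $m=0$ the series in (5) is understood as the limit $m\to0$.

**Existence of $\Delta[f]$.** A compactly supported, integrable piece of $f$ near $p=0$ is unaffected by $\Lambda$ and can be split off. The functions in (13) are built from polynomials and from functions analytic in $\operatorname{Re}p^2>0$ with polynomial growth. Each derivative with respect to $p_D$ therefore lowers the growth by one power. Poisson summation and $k$ integrations by parts give, for the smooth piece and large $k$,
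$$
\Delta[f]=\sum_{j\ne0}\left(\frac i{jL}\right)^k\int_\infty e^{ijLp_D}\,\partial_{p_D}^kf.\tag{A4}
$$
The limit $\Lambda\to\infty$ is justified by dominated convergence.

**Large $L$.** By dimensional analysis, we may continue in $x$ by making $m_0$ complex at fixed $L$. Use units $|m_0|=1$, take $|\operatorname{Im}x|\le1$ with $\operatorname{Re}x$ large, and put $\epsilon=e^{-L/2}$.

For complex $m$, the functions $H$ and $g_k$ are bounded in modulus by their values at $\operatorname{Re}m^2$. For $m$ near $m_0$, the quantities $G_L-G_\infty$ and $\tau$, the sum (A1), and the summed numerator of the error in (A3) are then all $O(\epsilon)$.

By Rouché's theorem, the gap equation $G_L(m)=G_\infty(m_0)$ has an analytic solution $m=m_0+O(\epsilon)$. Inserting this into (5) improves the bound to $m-m_0=O(|c|e^{-x}+e^{-2x})$. Since $V'(m)=0$ and $V''$ is bounded, $V(m)-V(m_0)=O((m-m_0)^2)$. This proves the first relation in (15).

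For the second relation we have $r=0$, so
$$
R=\ln\frac{p^2+4m^2}{p^2+4m_0^2}+2\ln\frac{B_L(p)}{B_\infty(p;m_0)}-(m^2-m_0^2)u-\tau v .
$$
For bounded $p$, $|B_\infty|$ is bounded below and $R=O(\epsilon)$.

For large $p$, the remainders in (9) have two sources. The part from (A3) is $O(\epsilon p^{-4})$. The part from (A2) is analytic in $m$, so it changes by $O(\epsilon p^{D-6})$ between $m$ and $m_0$. Expanding the logarithm in (11) then gives $R=O(\epsilon(p^{-4}+p^{2-2D}))$. Hence $\int_L|R|=O(\epsilon)$.

The functions $\ln(p^2+4m_0^2)$, $\ln B_\infty$, $u$ and $v$ are analytic for $|\operatorname{Im}p_D|\le3/4$. For $\ln B_\infty$ this holds because $m_0^2+a(1-a)p^2$ has positive real part there and the exponent $D/2-2$ lies in $(-1,0)$, so that $\operatorname{Re}B_\infty>0$. Shifting the $p_D$ contour in (A4) shows that $\Delta[f]=O(e^{-3L/4})$ for each of the four functions. The only remaining term of (13) is (14), which proves (15).

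**Small $L$.** Fix $\delta$ and set $L=1$, with $0<m_0\le x_0$. Then $m$ is bounded. Replacing $m_0$ by $1$ in $\omega$ changes $E^{(1)}$ by $O(1+m_0^{D-2}|\ln m_0|)$, which is bounded. After this replacement the large-$p$ bounds on $R$, and the bounds on the derivatives in (A4), are uniform in $m_0$.

For bounded $p$, all the inverse propagators satisfy $C^{-1}p^2\le\Pi\le C$. The lower bound follows from (7) and the positivity of the integrand of $B$. On $\mathcal M^D$ the upper bound follows from $B_\infty\le C\min(p^{D-4},m_0^{D-4})$. On the circle it holds because either $\delta>0$ keeps the fermion momenta away from zero, or $\delta=0$ and the gap equation keeps $m$ away from zero.

The small-$p$ contributions to (13) are thus bounded by integrals of $C(1+|\ln p|)$. Restoring units gives $|E^{(1)}|\le C_2L^{-D}$ for $x\le x_0$.

## References

[1] Y. Nambu and G. Jona-Lasinio, Phys. Rev. 122 (1961) 345.

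[2] D. J. Gross and A. Neveu, Phys. Rev. D 10 (1974) 3235.

[3] S. K. Kim, W. Namgung, K. S. Soh and J. H. Yee, Phys. Rev. D 36 (1987) 3172.

[4] S. Huang and B. Schreiber, Nucl. Phys. B 426 (1994) 644.

[5] A. Flachi, M. Nitta, S. Takada and R. Yoshii, arXiv:1704.04918.

[6] T. Inagaki, Y. Matsuo and H. Shimoji, arXiv:1903.04244.

[7] T. Inagaki, Y. Matsuo and H. Shimoji, Prog. Theor. Exp. Phys. 2022, 013B09, arXiv:2108.03583.

[8] J.-P. Blaizot, R. Méndez-Galain and N. Wschebor, arXiv:hep-ph/0212084.

[9] O. Diatlyk, F. K. Popov and Y. Wang, arXiv:2309.02347.

[10] P. Hasenfratz and H. Leutwyler, Nucl. Phys. B 343 (1990) 241.

[11] E. Pontón and E. Poppitz, arXiv:hep-ph/0105021.

[12] A. V. Chubukov, S. Sachdev and J. Ye, Phys. Rev. B 49 (1994) 11919.

[13] S. Hands, A. Kocić and J. B. Kogut, Ann. Phys. 224 (1993) 29.

[14] P. Forgács, F. Niedermayer and P. Weisz, Nucl. Phys. B 367 (1991) 123.

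[15] A. B. Zamolodchikov and Al. B. Zamolodchikov, Ann. Phys. 120 (1979) 253; M. Karowski and H. J. Thun, Nucl. Phys. B 190 (1981) 61.

[16] P. Fendley and H. Saleur, arXiv:hep-th/0105148.

[17] C. Ahn, Z. Bajnok, D. Bombardelli and R. I. Nepomechie, arXiv:1108.4914.
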